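\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\ENSH}{\mathit{ENSH}}
\newcommand{\VWI}{\mathsf{VWI}}
\newcommand{\VW}{\mathsf{VW}}
\newcommand{\OVW}{\mathsf{OVW}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\DNC}{2\text{-}\mathsf{DNC}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{A combinatorial solution to a question of Miller and Solomon}
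\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a computable coloring $c:2^{<\omega}\to 2$ that has no computable, and indeed no $\Delta^0_2$, variable word infinite solution. So neither $\RCA$ nor $\WKL$ proves the Carlson--Simpson lemma for binary words, which answers a question of Miller and Solomon. Liu had reduced their question to deciding whether a set $\ENSH^d_k$ of integer sequences is empty; its emptiness would have generalized the Hales--Jewett theorem. We prove that for all $d,k\ge 2$ this set contains a tail of every sequence that grows at least like a positive power of its index. We also determine the possible first terms of its members, apart from one case.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we construct a computable coloring $c:2^{<\omega}\to2$ with no computable variable word infinite solution (see Definition \ref{def:vwi}). Hence $\RCA$ does not prove $\VWI(2,2)$, and a question of Miller and Solomon \cite{MS} has a negative answer. Liu \cite{Liu} proved that some coloring $c:d^{<\omega}\to k$ lacks a $c$-computable solution exactly when a set $\ENSH^d_k$ of infinite sequences of integers is nonempty (Definition \ref{def:ensh} and Theorem \ref{th:liu}). He left open whether this happens. We show that it happens for all $d,k\ge2$, and we prove stronger statements on both sides of the equivalence.
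\begin{enumerate}
\item Let $\cP$ be a family of sets of coordinates, possibly overlapping, such that $\sum_{P\in\cP}|P|^{-p}$ is small enough in terms of $p$. Then the cube has a $2$-coloring in which no monochromatic combinatorial subspace has distinct variables at the coordinates of a member of $\cP$ (Theorem \ref{th:main}). In particular, $\ENSH^d_k$ contains the sequence $n,n+1,n+2,\dots$ for all large $n$.
\item There is a computable $\VWI(d,k)$-instance all of whose solutions compute a function that is diagonally noncomputable relative to $\emptyset'$ (Theorem \ref{th:comp}). It has no $\Delta^0_2$ solution. This is optimal in the arithmetical hierarchy, since Liu and Patey \cite{LP} showed that low$_2$ solutions always exist.
\item For every triple $(d,k,n)\ne(2,2,3)$ we decide whether a member of $\ENSH^d_k$ can begin with $n$ (Theorem \ref{th:first}).
\end{enumerate}

The Hales--Jewett theorem \cite{HJ} is equivalent to the assertion that no constant sequence belongs to any $\ENSH^d_k$ \cite[Remark 4.3]{Liu}. Liu proposed the emptiness of $\ENSH^d_k$ as a generalization, and proved that no member of $\ENSH^2_2$ begins with $2$. By (1) the generalization is false. By (3), Liu's special case already fails if the first term $2$ is replaced by $4$, or if a third color is allowed.

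\medskip
\noindent\textbf{Connections with approximation theory.}
Our colorings come from real functions on the cube that are close to a polynomial of bounded degree on every subspace of small dimension, but far from all such polynomials on the whole cube. The following earlier work lies behind this idea.
\begin{enumerate}
\item For degree one there are no such functions. Kalton and Roberts \cite{KR} proved that a nearly additive set function is close to an additive one, with a constant independent of the ground set.
\item For higher degrees the situation is different. Brudnyi and Kalton \cite{BK} showed that on convex bodies of large dimension, a function with small higher differences can be far from the polynomials of the corresponding degree. Their examples, and the logarithmic construction of Kalton and Peck \cite{KP}, suggested Lemmas \ref{lem:extend} and \ref{lem:quadratic}.
\end{enumerate}
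We need a discrete form of this phenomenon in which the function can be prescribed at many points, and we prove it directly. The prescribed values are then chosen at random, and a string is colored according to the fractional part of a sum of such functions.

\medskip
\noindent\textbf{Organization.}
Section \ref{sec:vw} recalls the variable word problems and the known bounds on their strength. Section \ref{sec:main} states and proves the coloring theorem and its computability theoretic consequence. Section \ref{sec:first} studies the first term of a member of $\ENSH^d_k$ and ends with the questions that we could not settle.

\medskip
\noindent\textbf{Notation.}
We identify $n\in\omega$ with $\{0,\dots,n-1\}$. If $y$ is a sequence and $P$ is a set of coordinates, then $y\uhr P$ lists the entries of $y$ at $P$ in their original order. Juxtaposition of sequences is concatenation. For a real number $t$, we write $\|t\|$ for its distance to the nearest integer.

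\section{Variable word problems}\label{sec:vw}

This section fixes our conventions on variable words and states the question of Miller and Solomon.

\begin{definition}[variable word]\label{def:word}
A \emph{variable word over $d$} is a finite or infinite sequence of letters from $d$ and variables $x_0,x_1,\dots$.
\begin{itemize}
\item An \emph{$m$-ary word} is a finite variable word $v$ whose variables are among $x_0,\dots,x_{m-1}$; they need not all occur. For $a\in d^m$, the string $v(a)$ is obtained by replacing each $x_j$ by $a(j)$.
\item The \emph{subspace} of an $m$-ary word $v$ is $[v]=\{v(a):a\in d^m\}$. We call $v$ \emph{monochromatic} for $f$ if $f$ is constant on $[v]$.
\item An \emph{$\omega$-variable word} is an infinite variable word $v$ in which every variable occurs, and the first occurrences $t_0,t_1,\dots$ of $x_0,x_1,\dots$ are increasing. For $a\in d^m$ we put $v(a)=(v\uhr t_m)(a)$.
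\item A variable word $v$ \emph{shatters} a set $P$ of coordinates if the entries $v(t)$, for $t\in P$, are pairwise distinct variables.
\end{itemize}
\end{definition}

\begin{example}
For $v=0\,x_0\,x_1\,1\,x_0\,x_2$ we have $v(101)=010111$. This word shatters $\{1,2,5\}$ and $\{2,4\}$, but not $\{1,4\}$. Every variable word shatters each set of first occurrences of its variables.
\end{example}

\begin{definition}[$\VWI,\VW,\OVW$]\label{def:vwi}
An instance of $\VWI(d,k)$, $\VW(d,k)$ or $\OVW(d,k)$ is a coloring $c:d^{<\omega}\to k$.
\begin{itemize}
\item A $\VWI$-solution, or \emph{variable word infinite solution}, is an $\omega$-variable word $v$ over $d$ such that $c$ is constant on $\{v(a):a\in d^{<\omega}\}$.
\item It is a $\VW$-solution if each variable occurs finitely often. It is an $\OVW$-solution if all occurrences of $x_m$ precede $t_{m+1}$, for every $m$.
\end{itemize}
\end{definition}

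Carlson and Simpson \cite{CS} proved that solutions of all three kinds exist. The principle $\VWI$ is the case of their lemma in which words without variables are colored, and it is also denoted by $\mathsf{CSL}^0$. We refer to \cite{Simpson} for reverse mathematics.

A function $h$ is \emph{diagonally noncomputable} (DNC) relative to $A$ if $h(e)\ne\Phi^A_e(e)$ whenever the right side converges. Such a function is not $A$-computable. The principle $\DNC$ says that for every $Z$ there is a function that is DNC relative to $Z'$.

Lower bounds were known for the two stronger problems. Miller and Solomon \cite{MS} found a computable $\OVW(2,2)$-instance with no $\Delta^0_2$ solution, and deduced that $\WKL$ does not prove $\VW(2,2)$. Liu, Monin and Patey \cite{LMP} found a computable $\OVW(2,2)$-instance whose solutions all compute DNC functions relative to $\emptyset'$. These arguments rely on each variable eventually ceasing to occur, which a $\VWI$-solution does not guarantee.

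As for upper bounds, Liu and Patey \cite{LP} proved that every computable $\OVW(d,k)$-instance has a low$_2$ solution, and that $\OVW$ does not imply Ramsey's theorem for pairs. Patey \cite{Patey} proved that $\OVW$ is $\Pi^1_1$-conservative over $\RCA+\mathsf{B}\Sigma^0_2$. To our knowledge, the following question has remained open; see also \cite[Question 5.4]{ALMP}.

\begin{question}[Miller and Solomon]\label{q:ms}
Is $\VWI(2,2)$ provable in $\RCA$? Does every instance $c$ have a $c$-computable solution?
\end{question}

\section{The coloring theorem}\label{sec:main}

In this section, we answer Question \ref{q:ms}. We begin with Liu's combinatorial property.

\begin{definition}[$\ENSH^d_k$, \cite{Liu}]\label{def:ensh}
Given positive integers $n_0,\dots,n_{r-1}$ with sum $N$, divide $N$ into consecutive intervals $N_0,\dots,N_{r-1}$, called \emph{sections}, with $|N_s|=n_s$. A coloring $f:d^N\to k$ \emph{witnesses} $\ENSH^d_k(n_0\cdots n_{r-1})$ if no variable word of length $N$ whose set of first occurrences is a section is monochromatic for $f$. We say that $\ENSH^d_k(n_0\cdots n_{r-1})$ holds if it has a witness.

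The set $\ENSH^d_k$ consists of the infinite sequences $X$ of positive integers such that $\ENSH^d_k(X\uhr r)$ holds for every $r>0$.
\end{definition}

\begin{theorem}[{Liu \cite[Theorem 3.5]{Liu}}]\label{th:liu}
The set $\ENSH^d_k$ is nonempty if and only if some $\VWI(d,k)$-instance $c$ has no $c$-computable solution.
\end{theorem}

Our proofs do not use Theorem \ref{th:liu}. We do use the following monotonicity from \cite[Propositions 3.2 and 3.3]{Liu}.

\begin{proposition}\label{prop:mono}
Let $d'\ge d$, $k'\ge k$, and $n'_s\ge n_s$ for all $s<r$. Then $\ENSH^d_k(n_0\cdots n_{r-1})$ implies $\ENSH^{d'}_{k'}(n'_0\cdots n'_{r-1})$.
\end{proposition}

\begin{proof}
Let $f$ be a witness and let $\pi:d'\to d$ be onto. To color a string, keep the first $n_s$ letters of section $s$ for each $s$, apply $\pi$ to each letter, and then apply $f$. Suppose a monochromatic word has section $s$ as its set of first occurrences. Replace its last $n'_s-n_s$ variables by $0$, delete the same coordinates, and apply $\pi$ to the constants. The resulting word contradicts the choice of $f$.
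\end{proof}

We now state the main result.

\begin{theorem}\label{th:main}
For every integer $p\ge1$ there is a rational $\gamma_p>0$ with the following property. Let $d,k\ge2$, let $N\in\omega$, and let $\cP$ be a family of nonempty subsets of $N$ such that
\[
\sum_{P\in\cP}|P|^{-p}\le\gamma_p .
\]
Then there is a coloring $f:d^N\to k$ for which no variable word of length $N$ that shatters a member of $\cP$ is monochromatic.
\end{theorem}

\begin{corollary}\label{cor:ensh}
Let $d,k\ge2$. If $\sum_s X(s)^{-p}\le\gamma_p$ for some $p$, then $X\in\ENSH^d_k$. In particular, if $\alpha>0$ and $X(s)\ge s^\alpha$ for all large $s$, then a tail of $X$ belongs to $\ENSH^d_k$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:main} to the family of sections of $X\uhr r$. For the second assertion, take $p>1/\alpha$, so that the series converges.
\end{proof}

\begin{theorem}\label{th:comp}
Let $d,k\ge2$. For every oracle $Z$ there is a $Z$-computable $\VWI(d,k)$-instance such that every solution computes a function that is DNC relative to $Z'$. Moreover, $\RCA\vdash\VWI(d,k)\to\DNC$.

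In particular, some computable $\VWI(d,k)$-instance has no $\Delta^0_2$ solution, and $\WKL$ does not prove $\VWI(d,k)$.
\end{theorem}

Here is the idea behind Theorem \ref{th:main}. We color $y\in2^N$ by the fractional part of a sum $\sum_{P}g_P(y\uhr P)$. A word that shatters $P$ sees the whole function $g_P$, but it may use its other coordinates to cancel the variation of $g_P$. Suppose that the other summands were polynomials of bounded degree. Their sum on the subspace would again be such a polynomial, however many summands there were, and a random $g_P$ cannot be canceled by any of these.

The difficulty is that every summand has to play both roles. We resolve it by making $g_P$ random on a large set of points, and at the same time nearly polynomial on all subspaces of dimension much smaller than $|P|$.

\subsection{Extending functions from nearly orthogonal sets}

In this subsection and the next, all words are over $2$.

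\begin{definition}[tame, free]
A function $g:2^n\to\mathbb R$ is \emph{$(D,m,\eps)$-tame} if for every $m$-ary word $w$ of length $n$ there is a real polynomial $q$ in $m$ variables, of degree at most $D$, such that
\[
|g(w(a))-q(a)|\le\eps\quad\text{for all }a\in2^m .
\]
A set $S\subseteq2^n$ is \emph{$(D,m,\eps)$-free} if every function $\theta:S\to[0,1]$ extends to a $(D,m,\eps)$-tame function on $2^n$.
\end{definition}

A $(D,m,\eps)$-tame function is also $(D,m',\eps)$-tame for $m'\le m$, since every $m'$-ary word is $m$-ary.

Give $\mathbb R^n$ the inner product $\langle y,z\rangle=\frac1n\sum_{t<n}y(t)z(t)$. For $b\in2^n$, let $b^*$ be the unit vector with entries $(-1)^{b(t)}$. We call $S\subseteq 2^n$ \emph{$\eta$-orthogonal} if $|\langle a^*,b^*\rangle|\le\eta$ for all distinct $a,b\in S$. The following fact is standard.

\begin{lemma}\label{lem:code}
For every $K$ and all sufficiently large $n$, there is an $n^{-1/3}$-orthogonal subset of $2^n$ of size $n^K$.
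\end{lemma}

\begin{proof}
Choose $n^K$ strings independently and uniformly. By Hoeffding's inequality \cite{Hoeffding}, a given pair violates the bound with probability at most $2\exp(-n^{1/3}/2)$. For large $n$ we have $n^{2K}\exp(-n^{1/3}/2)<1$, so some choice has no violation. The chosen strings are then distinct, because $n^{-1/3}<1$.
\end{proof}

The next lemma says that a subspace of small dimension correlates with few members of such a set.

\begin{lemma}\label{lem:few}
Let $S\subseteq2^n$ be $\eta$-orthogonal and let $w$ be an $m$-ary word of length $n$. For $b\in S$ and $\delta>0$, put
\[
\rho(b)=\max_{a\in2^m}|\langle w(a)^*,b^*\rangle|,\qquad T_\delta=\{b\in S:\rho(b)>\delta\}.
\]
If $\delta^2\ge2(m+1)\eta$, then $\sum_{b\in T_\delta}\rho(b)^2\le2(m+1)$.
\end{lemma}

\begin{proof}
Write $T=T_\delta$. We use Bombieri's form of Bessel's inequality:
\begin{equation}\label{eq:bessel}
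\sum_{b\in T}\langle z,b^*\rangle^2\le(1+\eta|T|)\langle z,z\rangle\quad\text{for all }z\in\mathbb R^n .
\end{equation}
To check it, put $\lambda_b=\langle z,b^*\rangle$ and $u=\sum_{b\in T}\lambda_bb^*$. Then
\[
\langle u,u\rangle\le\sum\lambda_b^2+\eta\Big(\sum|\lambda_b|\Big)^2\le(1+\eta|T|)\sum\lambda_b^2 ,
\]
and $(\sum\lambda_b^2)^2=\langle z,u\rangle^2\le\langle z,z\rangle\langle u,u\rangle$ gives \eqref{eq:bessel}.

For $j<m$, let $z_j$ be the indicator vector of the coordinates where $w$ has $x_j$. Let $z_m(t)=(-1)^{w(t)}$ if $w(t)$ is a constant, and $z_m(t)=0$ otherwise. Then
\begin{equation}\label{eq:affine}
w(a)^*=z_m+\sum_{j<m}(1-2a(j))z_j,\qquad\sum_{j\le m}\langle z_j,z_j\rangle=1 .
\end{equation}
By Cauchy--Schwarz, $\rho(b)^2\le(m+1)\sum_{j\le m}\langle z_j,b^*\rangle^2$. Let $\Sigma=\sum_{b\in T}\rho(b)^2$, and note that $\Sigma\ge\delta^2|T|$. Applying \eqref{eq:bessel} to each $z_j$ gives
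\[
\Sigma\le(m+1)(1+\eta|T|)\le(m+1)+\tfrac12\delta^2|T|\le(m+1)+\tfrac12\Sigma .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:extend}
Let $S\subseteq2^n$ be $\eta$-orthogonal, let $D\ge2$, and let $0<\delta<1$ satisfy $\delta^2\ge2(m+1)\eta$. Then $S$ is $(D,m,2(m+1)\delta^{D-2})$-free.
\end{lemma}

\begin{proof}
Let $\psi(t)=t^D$ if $|t|>\delta$, and $\psi(t)=0$ otherwise. Given $\theta:S\to[0,1]$, define
\begin{equation}\label{eq:g}
g_\delta(y)=\sum_{b\in S}\theta(b)\,\psi(\langle y^*,b^*\rangle).
\end{equation}
If $y\in S$, then the term $b=y$ equals $\theta(y)$, and the other terms vanish because $\eta\le\delta$. So $g_\delta$ extends $\theta$.

Fix an $m$-ary word $w$ of length $n$, and let $T_\delta$ be as in Lemma \ref{lem:few}. By \eqref{eq:affine},
\[
q_\delta(a)=\sum_{b\in T_\delta}\theta(b)\langle w(a)^*,b^*\rangle^D
\]
is a polynomial in $a$ of degree at most $D$. A string $b\notin T_\delta$ contributes nothing to $g_\delta(w(a))$, whatever $a$ is. Also $|\psi(t)-t^D|\le\delta^D$ for every $t$. Therefore
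\begin{equation}\label{eq:error}
|g_\delta(w(a))-q_\delta(a)|\le\delta^D|T_\delta|\quad\text{for all }a\in2^m .
\end{equation}
Finally, Lemma \ref{lem:few} gives $|T_\delta|\le2(m+1)\delta^{-2}$.
\end{proof}

\subsection{Random sums of tame functions}

The next lemma will be used both for Theorem \ref{th:main} and in Section \ref{sec:first}.

\begin{lemma}\label{lem:sum}
For all integers $K\ge D\ge1$ there is an $M$ such that the following holds. Let $\cP$ be a family of subsets of $N$, each of size at least $M$. For each $P\in\cP$, let $S_P\subseteq2^{|P|}$ be a $(D,m_P,\eps_P)$-free set with $|S_P|\ge|P|^{K+2}$. Suppose that
\begin{enumerate}
\item $\sum_{P\in\cP}\eps_P\le1/200$ and $\sum_{P\in\cP}e^{-|P|}<1$;
\item for each $P\in\cP$, the sets $Q\in\cP$ with $m_Q<|P|$ have total size at most $|P|^K$.
\end{enumerate}
Then there are $(D,m_P,\eps_P)$-tame functions $g_P:2^{|P|}\to\mathbb R$ whose sum
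\[
G(y)=\sum_{P\in\cP}g_P(y\uhr P)\qquad(y\in2^N)
\]
has the following property. If a variable word $v$ of length $N$ shatters a member of $\cP$ and $\tau\in\{0,1/2\}$, then $\|G(y)-\tau\|<1/32$ for some $y\in[v]$.
\end{lemma}

\begin{proof}
Let $\Theta=\{j/32:j<32\}$. For each $P$ and each function $S_P\to\Theta$, fix a $(D,m_P,\eps_P)$-tame extension. Choose all values $\theta_P(a)\in\Theta$, for $P\in\cP$ and $a\in S_P$, independently and uniformly. Let $g_P$ be the fixed extension of $\theta_P$.

Fix $P\in\cP$ and put $n=|P|$. Let $V_P$ be the set of $n$-ary words $v$ of length $N$ with $v\uhr P=x_0\cdots x_{n-1}$. Call $P$ \emph{bad} if there are $v\in V_P$ and $\tau\in\{0,1/2\}$ such that
\[
\|G(v(a))-\tau\|\ge1/32\quad\text{for all }a\in S_P .
\]
Suppose that a word $v$ shatters $P$. Replacing by $0$ the variables that do not occur on $P$, and renaming the others, gives a word $v'\in V_P$ with $[v']\subseteq[v]$. So it suffices to find an outcome in which no set is bad. By (1), it is enough to show that $P$ is bad with probability at most $e^{-n}$.

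Condition on all $\theta_Q$ with $Q\ne P$.

\begin{claim}\label{claim:net}
There is a set $\cH$ of at most $\exp(n^{K+1})$ functions $S_P\to\mathbb R$, not depending on $\theta_P$, such that for every $v\in V_P$ some $h\in\cH$ satisfies
\[
\Big\|\sum_{Q\ne P}g_Q(v(a)\uhr Q)-h(a)\Big\|\le\frac1{100}\quad\text{for all }a\in S_P .
\]
\end{claim}

\begin{proof}
Call $Q\ne P$ \emph{small} if $m_Q<n$, and \emph{large} otherwise. The sum over the small sets, as a function of $a$, is determined by the restriction of $v$ to their union. By (2), there are at most $(n+2)^{n^K}$ such restrictions.

If $Q$ is large, then $g_Q$ is $(D,n,\eps_Q)$-tame and $v\uhr Q$ is an $n$-ary word. By (1), the sum over the large sets is therefore within $1/200$ of a polynomial $q(a)$ of degree at most $D$. We may take $q$ multilinear, so that it is a combination of at most $L=(n+1)^D$ monomials. Each monomial takes only the values $0$ and $1$ on $2^n$. Reduce the coefficients modulo $1$ and round them down to multiples of $1/(200L)$. Modulo $1$, this changes each value of $q$ by at most $1/200$. There are at most $(200L)^L$ rounded polynomials.

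Let $\cH$ consist of all sums of a possible contribution of the small sets and a rounded polynomial. Since $D\le K$,
\[
\log|\cH|\le n^K\log(n+2)+L\log(200L)\le n^{K+1},
\]
provided that $M$ is large enough in terms of $K$ and $D$.
\end{proof}

For $v\in V_P$ and $a\in S_P$ we have $g_P(v(a)\uhr P)=\theta_P(a)$. Hence, if $P$ is bad, there are $h\in\cH$ and $\tau\in\{0,1/2\}$ such that
\begin{equation}\label{eq:miss}
\|\theta_P(a)+h(a)-\tau\|\ge\frac1{32}-\frac1{100}>\frac1{64}\quad\text{for all }a\in S_P .
\end{equation}
Fix $h$ and $\tau$. For each $a$, at least one of the $32$ possible values of $\theta_P(a)$ makes the left side of \eqref{eq:miss} at most $1/64$. By independence, \eqref{eq:miss} has probability at most $(31/32)^{|S_P|}$. Thus $P$ is bad with probability at most
\[
2\exp\big(n^{K+1}-n^{K+2}/32\big),
\]
and this is at most $e^{-n}$ when $M$ is large enough.
\end{proof}

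\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{th:main}]
It suffices to treat $d=k=2$. Indeed, let $\pi:d\to2$ be onto. If a word $v$ over $d$ shatters $P$, then applying $\pi$ to its constants gives a word over $2$ that shatters $P$ and whose subspace is the image of $[v]$ under $\pi$. So $f\circ\pi$ works for $d$ if $f$ works for $2$. A $2$-coloring is also a $k$-coloring.

Put
\[
D=8p+3,\qquad K=24(p+1),\qquad m(n)=\lfloor n^{1/12}/2\rfloor-1 .
\]
Choose an integer $M\ge200$ that is at least the constant of Lemma \ref{lem:sum}, and so large that every $n\ge M$ satisfies the following:
\begin{itemize}
\item there is an $n^{-1/3}$-orthogonal set $S_n\subseteq2^n$ of size $n^{K+2}$ (Lemma \ref{lem:code});
\item $m(n)\ge n^{1/24}$ and $e^{-n}\le n^{-p}$.
\end{itemize}
For $n\ge M$, take $\eta=n^{-1/3}$, $\delta=n^{-1/8}$ and $m=m(n)$. Since $2(m+1)\le n^{1/12}$, we have
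\[
2(m+1)\eta\le n^{-1/4}=\delta^2,\qquad2(m+1)\delta^{D-2}\le n^{1/12-1/8-p}\le n^{-p}.
\]
By Lemma \ref{lem:extend}, the set $S_n$ is $(D,m(n),n^{-p})$-free.

Let $\gamma_p=M^{-p}$, and let $\cP$ be as in the theorem. Every member of $\cP$ has size at least $M$. We apply Lemma \ref{lem:sum} with $S_P=S_{|P|}$, $m_P=m(|P|)$ and $\eps_P=|P|^{-p}$. Both sums in condition (1) are at most $\gamma_p\le1/200$. For condition (2), observe that $m_Q<|P|$ implies $|Q|<|P|^{24}$. Hence
\[
\sum_{Q:\,m_Q<|P|}|Q|\le|P|^{24(p+1)}\sum_{Q\in\cP}|Q|^{-p}\le|P|^K .
\]
Let $G$ be the function given by the lemma. Set $f(y)=0$ if $\|G(y)\|<1/4$, and $f(y)=1$ otherwise. If $v$ shatters a member of $\cP$, then the cases $\tau=0$ and $\tau=1/2$ give strings of both colors in $[v]$.
\end{proof}

The following diagonalization is modeled on those of \cite{LMP} and \cite{Liu}. It needs no priority argument, because Theorem \ref{th:main} allows the sets to overlap and to lie in any order.

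\begin{proof}[Proof of Theorem \ref{th:comp}]
Fix an integer $n_*\ge1+1/\gamma_2$, so that $\sum_{e\ge0}(n_*+e)^{-2}\le\gamma_2$. Let $F_0,F_1,\dots$ be the canonical enumeration of the finite sets. Let $\varphi(e,t)$ be the output, if there is one, of running $\Phi_e(e)$ for $t$ steps with the stage $t$ approximation to $Z'$ as oracle. If $\Phi_e^{Z'}(e)$ converges, then $\varphi(e,t)$ equals its value for all large $t$.

Let $\cP_t$ consist of the sets $F_{\varphi(e,t)}$ such that
\[
e<t,\qquad\varphi(e,t)\text{ is defined},\qquad F_{\varphi(e,t)}\subseteq t,\qquad|F_{\varphi(e,t)}|=n_*+e .
\]
Then $\sum_{P\in\cP_t}|P|^{-2}\le\gamma_2$. Define $c$ on $d^t$ to be the lexicographically first coloring that satisfies the conclusion of Theorem \ref{th:main} for $\cP_t$. It can be found by a finite search, so $c$ is $Z$-computable.

Let $v$ be a solution to $c$, with first occurrences $t_0<t_1<\cdots$. Let $h(e)$ be the canonical index of the set $\{t_j:j<n_*+e\}$. Then $h$ is computable from $v$. Suppose that $\Phi_e^{Z'}(e)=h(e)$ for some $e$. For all large $m$ we have $F_{h(e)}\in\cP_{t_m}$. The word $v\uhr t_m$ shatters $F_{h(e)}$, so $c$ is not constant on
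\[
[v\uhr t_m]=\{v(a):a\in d^m\}.
\]
This contradicts the choice of $v$. Hence $h$ is DNC relative to $Z'$.

This argument is valid in $\RCA$. The case $p=2$ of Theorem \ref{th:main} is a statement about finite objects. In its proof, the extensions are given by \eqref{eq:g} and have rational values, and the probability estimates are counting arguments that need only bounded induction. The formula $\Phi_e^{Z'}(e)=i$ is read, as usual, as saying that some finite initial segment of $Z'$ yields this computation. The approximation to $Z'$ stabilizes on that segment by $\Sigma^0_1$-bounding. Since the argument treats each $e$ separately, no further induction is needed.

Finally, take $Z=\emptyset$. No $\Delta^0_2$ set computes a function that is DNC relative to $\emptyset'$, so $c$ has no $\Delta^0_2$ solution. There is an $\omega$-model of $\WKL$ consisting of low sets \cite[Section VIII.2]{Simpson}, and $\VWI(d,k)$ fails in it.
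\end{proof}

\begin{remark}
The proof only uses that $v\uhr t$ is monochromatic for infinitely many $t$, with a color that may depend on $t$. The same lower bound therefore holds for this weaker notion of solution.
\end{remark}

\section{On the first term of a member of \texorpdfstring{$\ENSH^d_k$}{ENSH}}\label{sec:first}

Corollary \ref{cor:ensh} gives sequences whose first term is large. In the other direction, we have the following result.

\begin{theorem}[{Liu \cite[Theorem 4.6]{Liu}}]\label{th:liutwo}
No $X\in\ENSH^2_2$ has $X(0)=2$.
\end{theorem}

We show that there is very little room to extend it. Call $(d,k,n)$ \emph{admissible} if some $X\in\ENSH^d_k$ has $X(0)=n$.

\begin{theorem}\label{th:first}
Let $d,k\ge2$ and $n\ge1$, with $(d,k,n)\ne(2,2,3)$. Then $(d,k,n)$ is admissible if and only if it is none of $(2,2,1)$, $(2,2,2)$ and $(2,3,1)$.
\end{theorem}

By Proposition \ref{prop:mono}, admissibility is preserved when $d$, $k$ or $n$ increases. In view of Theorem \ref{th:liutwo}, it remains to prove that $(2,3,1)$ is not admissible, and that $(3,2,1)$, $(2,4,1)$, $(2,3,2)$ and $(2,2,4)$ are admissible. This is done in the next three propositions.

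\begin{proposition}
For all positive $n_1,n_2$, the property $\ENSH^2_3(1\,n_1n_2)$ fails.
\end{proposition}

\begin{proof}
Suppose that $f$ is a witness, and put $f_i(y)=f(iy)$ for $i<2$. If $y\le y'$ coordinatewise, then $\{0y,1y'\}$ is the subspace of a word whose only first occurrence is $0$. Hence
\begin{equation}\label{eq:compare}
f_0(y)\ne f_1(y')\quad\text{whenever }y\le y'.
\end{equation}
Let $\alpha=f_0(0\cdots0)$ and $\beta=f_1(1\cdots1)$. By \eqref{eq:compare}, $\alpha\ne\beta$, the coloring $f_0$ omits $\beta$, and $f_1$ omits $\alpha$. Let $\gamma$ be the third color.

As $f$ is a witness, $f_0(a\,0\cdots0)$ is not constant in $a\in2^{n_1}$, so it equals $\gamma$ for some $a$. Likewise $f_1(1\cdots1\,b)=\gamma$ for some $b\in2^{n_2}$. Since $a\,0\cdots0\le1\cdots1\,b$, this contradicts \eqref{eq:compare}.
\end{proof}

\begin{proposition}
The triples $(3,2,1)$, $(2,4,1)$ and $(2,3,2)$ are admissible.
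\end{proposition}

\begin{proof}
By Corollary \ref{cor:ensh}, fix $Y\in\ENSH^2_2$. Let $h$ witness $\ENSH^2_2(Y\uhr r)$, taking $h=0$ if $r=0$. In each case we add a new first section and define a witness $f$.
\begin{itemize}
\item For $(2,4,1)$, put $f(iy)=2i+h(y)$. Strings that begin with $0$ and strings that begin with $1$ have no color in common.
\item For $(2,3,2)$, put $f(ijy)=i+j+h(y)\bmod3$. Strings that begin with $00$, $01$ and $11$ have colors in $\{0,1\}$, $\{1,2\}$ and $\{2,0\}$ respectively. No color lies in all three sets.
\item For $(3,2,1)$, let $\pi(0)=\pi(1)=0$ and $\pi(2)=1$. Put $f(iy)=i+h(\pi y)\bmod2$. For every $1$-ary word $w$ we have $\pi(w(0))=\pi(w(1))$, so $f(0\,w(0))\ne f(1\,w(1))$.
\end{itemize}
These observations exclude monochromatic words whose first occurrences form the new section. If the first occurrences form a later section, then the word has constants on the new section. It is not monochromatic by the choice of $h$ (and, in the last case, because $\pi$ is onto).
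\end{proof}

\subsection{The case \texorpdfstring{$d=2$, $k=2$, $n=4$}{d=2, k=2, n=4}}

A short first section can only detect polynomials of small degree, so we need free sets with $D=2$. The error in Lemma \ref{lem:extend} is not small in that case. It becomes small when we average over many values of $\delta$.

\begin{lemma}\label{lem:quadratic}
For all $m\ge1$ and $\eps>0$, and all sufficiently large $n$, there is a $(2,m,\eps)$-free subset of $2^n$ of size $n^4$.
\end{lemma}

\begin{proof}
Fix an integer $J\ge3(m+1)/\eps$. Let $n$ be so large that Lemma \ref{lem:code} gives an $n^{-1/3}$-orthogonal set $S$ of size $n^4$, and that $4^{-J}\ge2(m+1)n^{-1/3}$. Given $\theta:S\to[0,1]$, let $g$ be the average of the functions $g_\delta$ in \eqref{eq:g}, with $D=2$, over $\delta=2^{-1},\dots,2^{-J}$. Each of them extends $\theta$, so $g$ does too.

Given an $m$-ary word $w$, let $q$ be the average of the corresponding polynomials $q_\delta$. By \eqref{eq:error} and Lemma \ref{lem:few},
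\begin{align*}
|g(w(a))-q(a)|&\le\frac1J\sum_{j=1}^J4^{-j}|T_{2^{-j}}|
\le\frac1J\sum_{b\in T_{2^{-J}}}\ \sum_{j:\,2^{-j}<\rho(b)}4^{-j}\\
&\le\frac4{3J}\sum_{b\in T_{2^{-J}}}\rho(b)^2\le\frac{8(m+1)}{3J}\le\eps .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:four}
The triple $(2,2,4)$ is admissible.
\end{proposition}

\begin{proof}
Let $M$ be the constant of Lemma \ref{lem:sum} for $D=K=2$. We define a sequence $Y$ by recursion. Put $\eps_s=2^{-s}/400$, $m_0=3$, and $m_s=Y(s-1)$ for $s>0$. By Lemma \ref{lem:quadratic}, choose $Y(s)>\max\{M,m_s\}$ so that $2^{Y(s)}$ has a $(2,m_s,\eps_s)$-free subset of size $Y(s)^4$. Then $Y$ is increasing and $Y(s)\ge s+4$. We show that $4,Y(0),Y(1),\dots$ belongs to $\ENSH^2_2$.

Fix $r\ge0$, and let $N_0,\dots,N_{r-1}$ be the sections of $Y\uhr r$, with union $N$. Apply Lemma \ref{lem:sum} to this family, with parameters $m_s,\eps_s$ for $N_s$. Condition (1) is clear. If $m_t<Y(s)$, then $t\le s$, so the sections in condition (2) have total size at most $(s+1)Y(s)\le Y(s)^2$. Let $G:2^N\to\mathbb R$ be the resulting function. Since every $m_s$ is at least $3$, the function $G$ is $(2,3,1/200)$-tame.

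For $b\in2^3$, let $\tau_b=1/2$ if $b=000$, and $\tau_b=0$ otherwise. For $i<2$, $b\in2^3$ and $y\in2^N$, define
\[
f(i\,b\,y)=\begin{cases}i&\text{if }\|G(y)-\tau_b\|<1/32,\\1-i&\text{otherwise.}\end{cases}
\]

Consider first a word whose first occurrences form a section other than the first. It has the form $i\,b\,w$, where $i$ and $b$ are constant and $w$ shatters some $N_s$. By Lemma \ref{lem:sum}, $[w]$ contains strings $y,y'$ with $\|G(y)-\tau_b\|<1/32$ and $\|G(y')-\tau_b-1/2\|<1/32$. Then $f(i\,b\,y)=i$ and $f(i\,b\,y')=1-i$.

Now suppose that a $4$-ary word $x_0x_1x_2x_3\,w$ is monochromatic, with color $i$. Substitute $i$ for $x_0$ and rename the other variables. We obtain a $3$-ary word $u$ with $f(i\,b\,u(b))=i$ for every $b\in2^3$. This means that $\|G(u(b))-\tau_b\|<1/32$ for every $b$. Therefore the third difference
\[
\Delta=\sum_{b\in2^3}(-1)^{b(0)+b(1)+b(2)}\,G(u(b))
\]
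satisfies $\|\Delta-1/2\|<1/4$. But the third difference of a polynomial of degree at most $2$ is zero, so tameness gives $|\Delta|\le8/200<1/4$. This is a contradiction.
\end{proof}

This completes the proof of Theorem \ref{th:first}.

\begin{remark}
Liu asked in \cite[Section 4.2]{Liu} whether for each $\hat n$ there is an $r$ such that $\ENSH^2_2(\hat n\,n\cdots n)$, with $r$ copies of $n$, fails for every $n$. The answer is no for all $\hat n\ge4$. Given $r\ge1$, take $n=Y(r-1)$ in the proof above and apply Proposition \ref{prop:mono}.
\end{remark}

\subsection{Questions and further discussion}

Theorem \ref{th:first} leaves one triple undecided.

\begin{question}
Is there an $X\in\ENSH^2_2$ with $X(0)=3$?
\end{question}

The construction in Proposition \ref{prop:four} would give such an $X$ if Lemma \ref{lem:quadratic} held for degree one, but it does not. By the theorem of Kalton and Roberts \cite{KR}, a $(1,2,\eps)$-tame function is within an absolute constant times $\eps$ of an affine function. Hence, for small $\eps$, a $(1,2,\eps)$-free subset of $2^n$ has at most $n+1$ elements.

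Members of $\ENSH^d_k$ must be unbounded, by the Hales--Jewett theorem, and Corollary \ref{cor:ensh} shows that they can grow as slowly as any fixed positive power. We do not know whether slower growth is possible.

\begin{question}
Is there an $X\in\ENSH^2_2$ with $X(s)=s^{o(1)}$?
\end{question}

Finally, Theorem \ref{th:comp} gives $\VWI(2,2)$ the lower bound that \cite{LMP} established for $\OVW(2,2)$, but it does not determine the exact strength of either principle.

\begin{question}
Over $\RCA$, does $\DNC$ imply $\VWI(2,2)$? Does $\VWI(2,2)$ imply $\OVW(2,2)$?
\end{question}

\end{document}
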